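\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\U}{{\rm U}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
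\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf Eigenvalues of Gelfand invariants\\ for quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum traces of the powers of the universal $K$-matrix are central in the
coideal subalgebra of a quantum symmetric pair. We find their eigenvalues in the
deformed highest weight representations for all pairs of finite type, all
auxiliary modules and all integer exponents. We also obtain the Harish-Chandra
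images of Kolb's basis of the center and a product formula for quantum dimensions.
The proofs rest on two cabling formulas for central elements associated with
twisted characters.
\end{abstract}

\section{Introduction}
\label{sec:int}

Let $\g$ be a complex semisimple Lie algebra and let $\kk$ be the fixed point
subalgebra of an automorphism $\theta$ with $\theta^2=1$. The corresponding
{\em quantum symmetric pair} of G.~Letzter~\cite{l:sp} consists of the quantized
enveloping algebra of $\g$ and a {\em coideal subalgebra} $B$ which deforms
$\U(\kk)$. The role of the $R$-matrix for $B$ is played by the
{\em universal $K$-matrix} \cite{bk:uk}, \cite{bw:na}, \cite{k:bm}. The quantum
traces of its powers are central in $B$, and we call them the
{\em quantum Gelfand invariants} of the pair.

For $\theta=1$ the algebra $B$ is the quantized enveloping algebra itself, and
these invariants are well understood. In the case of $\gl_n$, Jing, Liu and Molev
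\cite[Theorem~1.1]{jlm:eq} proved the following $q$-analogue of the
Perelomov--Popov formula \cite{pp:co} for the generator matrix $M=L^-(L^+)^{-1}$:
in the representation with the highest weight $\la$,
\begin{equation}\label{jlm}
\tr_q M^m\mapsto\sum_{k=1}^n q^{2\ell_k m}
\prod_{j\ne k}\frac{[\ell_j-\ell_k+1]_q}{[\ell_j-\ell_k]_q},
\qquad \ell_i=\la_i+n-i,
\end{equation}
where $[a]_q=(q^a-q^{-a})/(q-q^{-1})$. Formulas of this kind for other
Drinfeld--Jimbo algebras and other auxiliary modules can be found in
\cite{gzb:gg}, \cite[Appendix~A]{m:qc} and \cite{dz:ho}; see also \cite{glz:ec}
for superalgebras and \cite{gsz:rs} for reflection equation algebras.

Much less is known for $\theta\ne1$, since $B$ is not a Hopf subalgebra and does
not inherit the triangular decomposition. Its center was described by Kolb and
Letzter \cite{kl:cq}. Kolb \cite{k:bm} showed that the invariants with exponent
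$m=1$ provide a basis of the center, and the leading terms of the basis elements
were determined in \cite{sz:rq}. Explicit Casimir elements and their eigenvalues
have been studied for particular pairs: see \cite{gi:ce} and \cite{mr:si} for the
twisted quantized enveloping algebras, \cite{sw:wm} for the central characters of
a pair of type AIII of small rank, and \cite{w:wf} for a Harish-Chandra
homomorphism in the quasi-split type AIII. We are not aware of an eigenvalue
formula for general pairs, even for $m=1$.

Our goal is to prove such a formula for every pair and every $m$. We describe the
notation briefly here and give the definitions in Section~\ref{sec:cf}. We take
$q=e^h$ with a formal variable $h$. The $K$-matrix involves a diagram automorphism
$\si$ of $\g$ and yields a matrix $\Kc_V\in B\ot\End V$ for each
finite-dimensional module $V$ over $G\rtimes\langle\si\rangle$, where $G$ is the
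simply connected group with the Lie algebra $\g$. At $h=0$ this matrix becomes
$1\ot g$ for a semisimple element $g\in G\si$ whose centralizer in $\g$ is $\kk$.
Choose a $g$-stable triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$. It
induces a triangular decomposition of $\kk$ with the Cartan subalgebra
$\tg=\h\cap\kk$, which we identify with $\tg^*$. Let $\rho_{\kk}$ be the half-sum
of the positive roots of $\kk$, let $\z$ be the center of $\kk$, and let $L(\la)$
be the irreducible $\kk$-module with the highest weight $\la\in\tg$. Set
\begin{equation}\label{D}
D(x)=\prod_{(\al,a)}\big(q^{(\al,x)}-a^{-1}q^{-(\al,x)}\big),\qquad x\in\tg,
\end{equation}
where $(\al,a)$ runs over the joint eigenvalues of $\tg$ and $\Ad g$ in $\n^+$,
taken with multiplicities.

\begin{thm}\label{thm:eigen}
There exist an element $\ze\in\z[[h]]$ and an algebra isomorphism
$\phi:\U(\kk)[[h]]\to B$, identical modulo $h$ and preserving the counit, with the
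following property. For $\la\in\tg$ regard $L_q(\la)=L(\la)[[h]]$ as a $B$-module
via $\phi$ and put $\ell=\la+\rho_{\kk}+\ze$. Then for all $V$ and all $m\in\ZZ$
the element $\tr_q\Kc_V^m$ acts in $L_q(\la)$ by the rule
\begin{equation}\label{main}
\tr_q\Kc_V^m\mapsto\sum_{\mu}\ \tr\big(g^m|_{V_\mu}\big)\,
q^{m(2\ell+\mu,\,\mu)}\,\frac{D(\ell+\mu)}{D(\ell)},
\end{equation}
summed over the $\tg$-weights $\mu$ of $V$.
\end{thm}

The poles on the right hand side cancel, so that the formula makes sense for
singular $\ell$ as well. If $\kk$ is semisimple, then $\ze=0$ and $\phi$ is unique
up to an inner automorphism by Whitehead's lemma; the modules $L_q(\la)$ thus
involve no choices. In general, $\ze$ depends on the parameters of $B$ and is
determined by relation \eqref{zeta} below. Formula \eqref{jlm} is the case of
\eqref{main} with $\theta=1$, $\g=\sll_n$ and $V=(\CC^n)^*$; see
Remark~\ref{rem:jlm}.

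In Section~\ref{sec:cf} we expand the invariants in Kolb's basis by adapting the
argument used by Rosso and Jones \cite{rj:it} for torus knots. In
Section~\ref{sec:qgi} we use this expansion to locate the central character of
$L_q(\la)$ modulo $h$, and then determine it exactly from a difference equation.
This gives Theorem~\ref{thm:eigen} together with the Harish-Chandra images of the
basis elements (Theorem~\ref{thm:hc}). We also show that the product \eqref{D}
plays the role of quantum dimension for $B$ (Corollary~\ref{cor:dim}).

Two further works are closely related to ours. De Commer \cite{d:iq} obtained a
Harish-Chandra isomorphism for twisted versions of the quantized enveloping
algebra of $\g$ in his study of quantum twisted adjoint orbits. The comparison
with the cyclotomic Knizhnik--Zamolodchikov equations in \cite{dnty:cq} describes
the eigenvalues of the $K$-matrix itself for $*$-invariant coideals, and a central
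parameter analogous to $\ze$ appears there. To find the quantum traces one also
needs the weights with which these eigenvalues are counted. Our proof does not use
the comparison theorem.

\section{Cabling formulas}
\label{sec:cf}

Normalize the invariant form on $\g$ so that the short roots of each simple
component have squared length $2$, and let $\Omega\in\g\ot\g$ be the Casimir
tensor. Let $U$ be the quantized enveloping algebra of $\g$ over $\CC[[h]]$. We
choose the sign of $h$ so that its universal $R$-matrix satisfies
\[
R=1+hr+O(h^2),\qquad r\in\g\ot\g,\qquad r+r_{21}=2\,\Omega;
\]
our $q=e^h$ is therefore the inverse of the parameter in some of the cited papers.

Let $\si$ be a diagram automorphism with $\si^2=1$. By a {\em module} we mean a
module over $U\rtimes\langle\si\rangle$ which is free of finite rank over
$\CC[[h]]$. Reduction modulo $h$ gives a bijection between the isomorphism classes
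of modules and those of finite-dimensional representations of
$G\rtimes\langle\si\rangle$, and all homomorphisms lift. We use the same letter
for a module and its reduction. Write $V(\eta)$ for the $U$-module with the
dominant integral highest weight $\eta$. Every module is a direct sum of modules
with irreducible reductions. These are the $V(\eta)$ with $\si\eta=\eta$, where
$\si$ fixes the highest vector, and, if $\si\ne1$, also their twists by the sign
character and the sums $V(\eta)\oplus V(\si\eta)$ with $\si\eta\ne\eta$.

The modules form a ribbon category. The braiding $c_{X,Y}:X\ot Y\to Y\ot X$ is $R$
followed by the flip. The twist $v$ acts in $V(\eta)$ by $q^{(\eta,\eta+2\rho)}$
and satisfies $v_{X\ot Y}=c_{Y,X}\,c_{X,Y}(v_X\ot v_Y)$. The quantum trace is
$\tr_qA=\tr\,pA$, where $p\equiv1\bmod h$ is the pivotal element, and $\tr_{q,i}$
will denote the quantum trace over the $i$-th module in a tensor product. We need
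three standard identities (see \cite{d:ac}, \cite{t:qi}):
\begin{align}
\tr_{q,2}\,c_{V,V}&=v_V,\label{curl}\\
\tr_{q,2}\,c_{X,Y}^{-1}(A\ot1)\,c_{X,Y}&=(\tr_qA)\,1_X
&&\text{for any }A\in\End Y,\label{inv}\\
\tr_{q,2}\,c_{V,X}\,c_{X,V}&=\big(\tr_V q^{2(\eta+\rho)}\big)\,1_X
&&\text{for }X=V(\eta).\label{hopf}
\end{align}

By a {\em quantum symmetric pair} for $(\g,\kk)$ we will mean the following data.
\begin{enumerate}
\item[(a)] A closed subalgebra $B\subset U$ such that
$\De(B)\subset B\,\widehat\ot\,U$, $B\cap hU=hB$ and $B/hB=\U(\kk)$.
\item[(b)] An element $K=K'\si$, where $K'$ is invertible in the completion
$\prod_\eta\End V(\eta)$ of $U$, such that $K$ commutes with $B$,
\begin{equation}\label{deltaK}
\De(K)=R_{21}K_2R\,K_1,
\end{equation}
and for every module $V$ the image $\Kc_V$ of $\Kc=R_{21}K_2R$ in $U\ot\End V$
belongs to $B\ot\End V$.
\end{enumerate}
Such data exist for every $\theta$. Letzter's coideal subalgebras with
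specializable parameters give (a) by \cite[Theorem~10.8]{k:qs}. The element $K'$
is the universal $K$-matrix of \cite{bk:uk}, and the properties in (b) are
established in \cite[Theorem~3.11]{k:bm}. For the versions of these constructions
over $\CC[[h]]$ see \cite[Sec.~4]{dnty:cq}. For $\theta=1$ one takes $B=U$,
$\si=1$ and $K=v$. We will use no properties of $B$ and $K$ other than (a) and (b).

By \cite[Lemma~2.9]{k:bm}, the element $\Kc$ commutes with $\De(B)$, and
\begin{equation}\label{KK}
(\De\ot1)(\Kc)=R_{32}\Kc_{13}R_{23},\qquad
(1\ot\De)(\Kc)=R_{32}\Kc_{13}R_{23}\Kc_{12}.
\end{equation}
The matrix $\Kc_V$ is invertible over $B$ because it is invertible modulo $h$. The
partial quantum trace is composed of $U$-linear evaluation and coevaluation maps,
and so the elements $\tr_q\Kc_V^m$ with $m\in\ZZ$ lie in the center $\Z(B)$.

We also need some facts about the coset $G\si$. Let $T$ be the torus of
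$\si$-fixed points in the standard maximal torus of $G$, let $\tg$ be its Lie
algebra, and put $S=T\si$. Denote by $\Ac$ the algebra of regular functions on
$G\si$ invariant under conjugation by $G$. Each module $X$ defines an element
$\chi_X\in\Ac$, the restriction of the character of its reduction. We write
$\chi_\eta$ if $X=V(\eta)$ with $\si\eta=\eta$.
\begin{enumerate}
\item[(i)] A semisimple element of $G\si$ preserves a triangular decomposition of
$\g$. A suitable conjugation by $G$ takes this decomposition to the standard one
and the element into $S$. The centralizer in $G$ of any element of $S$ is a
connected reductive group with the maximal torus $T$; see
\cite[Secs.~7 and~8]{s:el}.
\item[(ii)] The group $\wt W=\{a\in G\mid aSa^{-1}=S\}/T$ is finite, restriction
is an isomorphism $\Ac\cong\CC[S]^{\wt W}$, and the $\chi_\eta$ form a basis of
$\Ac$; see \cite{m:cc}, \cite{s:tc}.
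\item[(iii)] Put $\delta(t\si)=t^\rho\det\big(1-\Ad(t\si)|_{\n^-}\big)$ for
$t\in T$. Jantzen's character formula \cite{j:dh}, \cite{klp:cs} and its case
$\eta=0$ read
\begin{equation}\label{jantzen}
\delta(t\si)\,\chi_\eta(t\si)=\sum_{w\in W^\si}\sgn(w)\,t^{w(\eta+\rho)},\qquad
\delta(t\si)=\sum_{w\in W^\si}\sgn(w)\,t^{w\rho},
\end{equation}
where $W^\si$ is the centralizer of $\si$ in the Weyl group of $\g$ and $\sgn$ is
its sign character as a Coxeter group.
\end{enumerate}

Set $\Mc_X=\Kc_X\,v_X^{-1}$. The next proposition is contained in
\cite[Theorem~II]{k:bm}, where the $C(\chi_\eta)$ are shown to form a basis of the
center of the rational form of $B$. We recall the argument since relation
\eqref{MM} will be used again.

\begin{prop}\label{prop:C}
There is an algebra homomorphism $C:\Ac\to\Z(B)$ such that
$C(\chi_X)=\tr_q\Mc_X$ for every module $X$.
\end{prop}

\begin{proof}
Define $C$ by this formula on the basis $\chi_\eta$. Both $\chi_X$ and
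$\tr_q\Mc_X$ change sign when $X$ is twisted by the sign character. Both vanish
for $X=V(\eta)\oplus V(\si\eta)$ with $\si\eta\ne\eta$, as the operators
interchange the summands. Hence the formula holds for all $X$. The second relation
in \eqref{KK} gives
\begin{equation}\label{MM}
\Mc_{X\ot Y}=c_{X,Y}^{-1}\,(\Mc_Y\ot1_X)\,c_{X,Y}\,(\Mc_X\ot1_Y).
\end{equation}
Taking the quantum trace over $Y$ by \eqref{inv}, and then over $X$, we get
$C(\chi_X\chi_Y)=C(\chi_Y)C(\chi_X)$.
\end{proof}

We extend $C$ by linearity to $\Ac\ot\CC[[h]]$.

\begin{thm}\label{thm:cable}
For every module $V$ and every $m\geqslant1$ the function
\begin{equation}\label{Fm}
F_{V,m}(s)=\sum_\mu\tr\big(s^m|_{V_\mu}\big)\,q^{m(\mu,\mu)}\,
\frac{\delta(s\,q^{2\mu})}{\delta(s)},\qquad s\in S,
\end{equation}
belongs to $\Ac\ot\CC[[h]]$, and $\tr_q\Kc_V^m=C(F_{V,m})$.
\end{thm}

\begin{proof}
Write $\Mc^{(m)}=\Mc_{V^{\ot m}}$ and
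$\gamma_m=c_{V^{\ot(m-1)},V}=c_1\cdots c_{m-1}$, where $c_i$ is the braiding of
the factors $i$ and $i+1$. Subscripts of $\Mc$, $\Kc$ and $v$ will now indicate
the copy of $V$ in which they act. For $m\geqslant2$ relation \eqref{MM} gives
\[
\gamma_m\Mc^{(m)}=\Mc_1\,\gamma_{m-1}\,c_{m-1}\,\Mc^{(m-1)}.
\]
By \eqref{curl} and the relation $\gamma_{m-1}v_{m-1}=v_1\gamma_{m-1}$, the
quantum trace of this expression over the last factor equals
$\Kc_1\gamma_{m-1}\Mc^{(m-1)}$. Hence, by induction,
\begin{equation}\label{partial}
\Kc_V^m=\tr_{q,2}\cdots\tr_{q,m}\ \beta\,\Mc^{(m)},\qquad \beta=v_1\gamma_m.
\end{equation}

The operator $\beta$ is a module endomorphism of $V^{\ot m}$. Since $\gamma_m^m$
is the full twist, we have $\beta^m=v_{V^{\ot m}}$. Take the isotypic
decomposition $V^{\ot m}=\bigoplus_XX\ot E_X$ and let $q^{\kappa_X}$ be the
eigenvalue of $v$ in $X$. Then $\beta$ acts through operators $\beta_X$ in the
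multiplicity spaces $E_X$, and $q^{-\kappa_X/m}\beta_X$ has order dividing $m$.
Its trace $a_X$ is a sum of roots of unity and so can be computed at $h=0$, where
$\beta$ is a cyclic permutation of the factors. The trace of the product of this
permutation and $s^{\ot m}$ is $\tr_Vs^m$. Thus
\[
\tr_q\Kc_V^m=C(F),\qquad F=\sum_Xa_X\,q^{\kappa_X/m}\chi_X,\qquad
\sum_Xa_X\chi_X(s)=\tr_Vs^m.
\]

It remains to calculate $F$. Consider the linear operator $\Theta$ on functions of
$t\in T$ which multiplies each character $t^\xi$, $\xi\in\tg^*$, by
$q^{((\xi,\xi)-(\rho,\rho))/m}$. The weights $w(\eta+\rho)$ in \eqref{jantzen} are
fixed by $\si$, so that restriction to $\tg$ preserves their lengths. Therefore
$\Theta(\delta\chi_X)=q^{\kappa_X/m}\delta\chi_X$ for all $X$ in the sum, and
\begin{align*}
(\delta F)(t\si)
&=\Theta\sum_{\mu,w}\tr\big(\si^m|_{V_\mu}\big)\sgn(w)\,t^{m\mu+w\rho}\\
&=\sum_\mu\tr\big((t\si)^m|_{V_\mu}\big)\,q^{m(\mu,\mu)}
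\sum_w\sgn(w)\,q^{2(\mu,w\rho)}\,t^{w\rho}.
\end{align*}
The inner sum equals $\delta(t\si q^{2\mu})$, and so $F=F_{V,m}$.
\end{proof}

The second cabling formula describes the coproduct of the elements $C(f)$.

\begin{prop}\label{prop:diff}
For every module $V$ and every $f\in\Ac$ we have
\begin{equation}\label{diff}
(1\ot\tr_q)\,\De\big(C(f)\big)=C(\Dc_Vf),\qquad
(\Dc_Vf)(s)=\sum_\mu\dim V_\mu\,\frac{\delta(s\,q^{2\mu})}{\delta(s)}\,
f(s\,q^{2\mu}),
\end{equation}
where the quantum trace is taken over $V$.
\end{prop}

\begin{proof}
We may take $f=\chi_\eta$. Put $X=V(\eta)$ and $b=\tr_Vq^{2(\eta+\rho)}$. By the
first relation in \eqref{KK}, the left hand side is the quantum trace of
$c_{X,V}(\Mc_X\ot1_V)\,c_{V,X}$ over $V\ot X$. The braiding intertwines the
actions of $p\ot p$, and so this is also the quantum trace of
$(\Mc_X\ot1_V)\,c_{V,X}\,c_{X,V}$ over $X\ot V$. By \eqref{hopf} it equals
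$b\,C(\chi_\eta)$. On the other hand,
$\sum_\mu\dim V_\mu\,q^{2(\mu,w(\eta+\rho))}=b$ for all $w\in W^\si$, so that
$\Dc_V\chi_\eta=b\,\chi_\eta$ by \eqref{jantzen}.
\end{proof}

\section{Quantum Gelfand invariants}
\label{sec:qgi}

We begin with the first order term of the $K$-matrix. Suppose that $A$ is an
element of a torsion-free $\CC[[h]]$-algebra whose reduction has a finite spectral
decomposition $\bar A=\sum_aa\,e_a$ with distinct nonzero $a\in\CC$. Choose a
complex polynomial $\varphi$ such that
\begin{equation}\label{vp}
\varphi(a)=0\quad\text{and}\quad a\,\varphi'(a)=1\qquad\text{for all these }a,
\end{equation}
and let $\partial A$ be the reduction of $h^{-1}\varphi(A)$. It does not depend on
$\varphi$, because two choices differ by a multiple of the square of the minimal
polynomial of $\bar A$. For any element $E$ we have
\begin{equation}\label{pert}
\partial\big(A(1+hE)\big)=\partial A+\sum_ae_a\bar Ee_a.
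\end{equation}
Indeed, in the first order variation of $\varphi(A)$ the block
$e_a\bar A\bar Ee_b$ is multiplied by the divided difference of $\varphi$ at $a$
and $b$, which is $0$ for $a\ne b$ and $a^{-1}$ for $a=b$.

Let $\Omega_\kk\in\kk\ot\kk$ and $Q\in\U(\kk)$ be the Casimir tensor and Casimir
element for the restriction of the form to $\kk$. Denote by $g$ the reduction of
$K$ modulo $h$.

\begin{lem}\label{lem:first}
The element $g$ belongs to $G\si$, it is semisimple, and its centralizer $\g^g$
equals $\kk$. Moreover, there exists $\ze_0\in\z$ such that for all modules $V$,
\begin{equation}\label{dK}
\partial\Kc_V=2\,\Omega_\kk+1\ot(Q+2\ze_0).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{deltaK} the element $g$ is group-like, and so $g\in G\si$ by Tannaka
duality. Since $K$ commutes with $B$, we have $\kk\subset\g^g$. Furthermore,
\[
\Kc=K_2\big(1+hE+O(h^2)\big),\qquad E=r+(1\ot\Ad g^{-1})(r_{21}),
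\]
and conditions (a) and (b) imply $E\in\kk\ot\g$. Pairing the second factor of $E$
with any $y\in\g^g$ gives $2y$. Hence $\g^g=\kk$, and the orthogonal projection of
$E$ to $\kk\ot\kk$ is $2\,\Omega_\kk$. The logarithm of the unipotent part of $g$
is a nilpotent element of $\g$ lying in the center of $\g^g$. It is zero because
$\kk$ is reductive in $\g$. Thus $g$ is semisimple.

The projection of $E$ to the commutant of either $1\ot g$ or $g\ot g$ is therefore
$2\,\Omega_\kk$, and \eqref{pert} gives
$\partial\Kc_V=1\ot\partial K_V+2\,\Omega_\kk$. Since $E$ commutes with $g\ot1$,
we also have $\De(K)=K_1K_2(1+hE+O(h^2))$. Choose bases in modules $X$ and $Y$,
write each of $K_X$ and $K_Y$ as a constant matrix times $1+O(h)$, and apply
\eqref{pert} again to get
\[
\partial K_{X\ot Y}=\partial K_X\ot1+1\ot\partial K_Y+2\,\Omega_\kk.
\]
The natural family of operators $\partial K_X-Q$ is thus primitive, and so it is
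given by an element $2\ze_0\in\g$. These operators commute with $g$ and with
$\kk$, which implies $\ze_0\in\z$.
\end{proof}

The functions in $\Ac$ and the weight multiplicities of modules are unaffected by
conjugation. By (i) we may therefore replace $T$, $S$ and $\n^\pm$ in \eqref{Fm}
and \eqref{diff} by their conjugates, and assume that $g\in S$ and that $\tg$ and
$\n^\pm$ are as in the Introduction. Then $\delta(gq^{2x})$ is a nonzero constant
multiple of $D(x)$. The factors in \eqref{D} with $a=1$ correspond to the positive
roots of $\kk$. Hence the lowest term of the Taylor series of $\delta(ge^{2y})$ is
a nonzero multiple of
\[
\pi(y)=\prod_\al(\al,y),
\]
the product over these roots. By (i), the stabilizer of $g$ in $\wt W$ is the Weyl
group $W_\kk$ of $\kk$. Note that $D$ is skew-invariant under $W_\kk$. Indeed,
$D(x)^2$ is proportional to the invariant function
$\det(1-\Ad(gq^{2x})|_{\g/\h})$, so that $D(wx)=\pm D(x)$, and the sign is the
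same as for $\pi$.

Set $I=\CC[\tg]^{W_\kk}$. Given a module $V$ and an integer $d\geqslant0$, choose
$\varphi$ satisfying \eqref{vp} for the eigenvalues of $g$ in $V$, and put
$\psi(u)=u\,\varphi(u)^d$. Let $H_{V,d}\in\Ac\ot\CC[[h]]$ be obtained from
$\psi(u)$ by replacing each power $u^m$ with $F_{V,m}$. By
Theorem~\ref{thm:cable},
\[
z_{V,d}:=h^{-d}\,C(H_{V,d})=\tr_q\,\Kc_V\big(h^{-1}\varphi(\Kc_V)\big)^d\in\Z(B).
\]
We will compare both $H_{V,d}$ and $z_{V,d}$ with the classical Perelomov--Popov
expression
\[
P_{V,d}(x)=\sum_\mu\tr\big(g|_{V_\mu}\big)\,(2x+\mu,\mu)^d\,
\frac{\pi(x+\mu)}{\pi(x)}.
\]
Its numerator is skew-invariant, so that $P_{V,d}\in I$. It has degree at most
$d$, and its component of degree $d$ is $2^d\tr_V(gx^d)$.

\begin{lem}\label{lem:pp}
\begin{enumerate}
\item[\rm(1)] As a power series in $y\in\tg$ and $h$, the function
$H_{V,d}(ge^{2y})$ equals $h^dP_{V,d}(y/h)$ plus terms of total degree greater
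than $d$.
\item[\rm(2)] The reduction of $z_{V,d}$ modulo $h$ acts in $L(\la)$ by
$P_{V,d}(\la+\rho_\kk+\ze_0)$.
\item[\rm(3)] For a fixed $d$, the polynomials $\tr_V(gx^d)$ span the component of
$I$ of degree $d$. Hence the polynomials $P_{V,d}$ with all $V$ and $d$ span $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V_{\mu,a}$ be the $a$-eigenspace of $g$ in $V_\mu$. By \eqref{Fm},
\[
\delta(ge^{2y})\,H_{V,d}(ge^{2y})=\sum_{\mu,a}\dim V_{\mu,a}\
\psi\big(a\,e^{(2y+h\mu,\mu)}\big)\,\delta\big(ge^{2(y+h\mu)}\big).
\]
Since $\psi(ae^u)=au^d+O(u^{d+1})$, part (1) follows by comparing the terms of
lowest total degree.

In part (2) we may assume that $L(\la)$ is finite-dimensional. The reduction in
question is $\tr_V\,g\,(\partial\Kc_V)^d$. Put $x=\la+\rho_\kk+\ze_0$ and
$x'=\nu+\rho_\kk+\ze_0$. By \eqref{dK}, the operator $\partial\Kc_V$ acts in a
component $L(\nu)$ of $L(\la)\ot V$ by $(x',x')-(x,x)$. The partial trace of an
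equivariant projection to this component is
$\dim L(\nu)/\dim L(\la)=\pi(x')/\pi(x)$. The Brauer--Klimyk rule states that
\begin{equation}\label{klimyk}
\sum_\nu\,[L(\la)\ot Y:L(\nu)]\,\Psi(\nu+\rho_\kk)
=\sum_\mu\dim Y_\mu\,\Psi(\la+\rho_\kk+\mu)
\end{equation}
for any finite-dimensional semisimple $\kk$-module $Y$ and any skew-invariant
function $\Psi$. Applying it to each eigenspace $Y$ of $g$ in $V$ we get (2).

To prove (3), let $u\in I$ be homogeneous of degree $d$. Choose $f_0\in\CC[S]$
such that $f_0(ge^y)=u(y)+O(y^{d+1})$ and $f_0$ vanishes to order $d+1$ at the
other points of the orbit $\wt Wg$. The sum of the $\wt W$-translates of $f_0$ is
an element $f\in\Ac$ with $f(ge^y)=|W_\kk|\,u(y)+O(y^{d+1})$. Now write $f$ as a
linear combination of characters and take the terms of degree $d$.
\end{proof}

Choose pairs $(V_j,d_j)$ for which the polynomials $P_j=P_{V_j,d_j}$ form a basis
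of $I$, and set
\[
u_j(x)=h^{-d_j}H_{V_j,d_j}(gq^{2x}),\qquad z_j=z_{V_j,d_j}.
\]
By Lemma~\ref{lem:pp}\,(1) we have $u_j\in P_j+hI[[h]]$, so that the $u_j$ form a
topological basis of $I[[h]]$. Define a $\CC[[h]]$-linear map
\[
\Gamma:I[[h]]\to\Z(B),\qquad u_j\mapsto z_j.
\]
By Lemma~\ref{lem:pp}\,(2), for $u\in I$ the reduction of $\Gamma(u)$ acts in
$L(\la)$ by
\begin{equation}\label{red}
\overline{\Gamma(u)}\mapsto u(\la+\rho_\kk+\ze_0).
\end{equation}

Let $\FF=\bigcup_k\CC((h^{1/k}))$ be the algebraically closed field of Puiseux
series, $\Oc$ its valuation ring, and $\m$ the maximal ideal of $\Oc$. For
$x,x'\in\tg\ot\Oc$ we have
\begin{equation}\label{sep}
f(gq^{2x})=f(gq^{2x'})\quad\text{for all }f\in\Ac
\qquad\Longleftrightarrow\qquad x'\in W_\kk\,x.
\end{equation}
Indeed, by (ii) the left hand side means that an element of $\wt W$ takes one
point to the other, and this element must fix their common reduction $g$.

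\begin{lem}\label{lem:point}
For every $\CC[[h]]$-algebra homomorphism $\omega:\Z(B)\to\Oc$ there is
$x\in\tg\ot\Oc$, unique up to the action of $W_\kk$, such that
\[
\omega\big(C(f)\big)=f(gq^{2x})\qquad\text{and}\qquad
\omega\big(\Gamma(u)\big)=u(x)
\]
for all $f\in\Ac$ and $u\in I[[h]]$.
\end{lem}

\begin{proof}
The algebra $\CC[S]$ is integral over $\Ac$. Hence $\omega\circ C$ extends to a
homomorphism $\CC[S]\to\FF$, whose values lie in $\Oc$. Since
$C(f)\in f(g)+h\Z(B)$, the reduction of this $\Oc$-point of $S$ belongs to
$\wt Wg$. After a translation by $\wt W$ we obtain $\omega(C(f))=f(ge^{2y})$ with
$y\in\tg\ot\m$.

We claim that $x=y/h$ lies in $\tg\ot\Oc$. Otherwise the leading term of $y$ is
$h^by_0$ with $0<b<1$ and $0\ne y_0\in\tg$. Some homogeneous element of $I$ of
degree $d>0$ does not vanish at $y_0$, and so $\tr_V(gy_0^d)\ne0$ for some $V$ by
Lemma~\ref{lem:pp}\,(3). Then $H_{V,d}(ge^{2y})$ has valuation exactly $bd<d$ by
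Lemma~\ref{lem:pp}\,(1). This is impossible, as it equals $h^d\omega(z_{V,d})$.

The first relation is thus proved, and it implies $\omega(z_j)=u_j(x)$. The two
sides of the second relation are $\CC[[h]]$-linear maps $I[[h]]\to\Oc$ which agree
on a dense submodule, so they coincide. Uniqueness follows from \eqref{sep}.
\end{proof}

We can now construct $\ze$ and $\phi$. Regard each $y\in\z$ as the linear function
$(y,\cdot\,)\in I$, and define $\ze\in\z[[h]]$ by $(y,\ze)=\ve(\Gamma(y))$, where
$\ve$ is the counit. By \eqref{red} the reduction of $\Gamma(y)$ is $y+(y,\ze_0)$.
Hence $\ze\equiv\ze_0\bmod h$, and
\begin{equation}\label{phiz}
\phi(y)=\Gamma(y)-(y,\ze),\qquad y\in\z,
\end{equation}
is a central lift of $y$ annihilated by $\ve$. For the semisimple Lie algebra
$\kk'=[\kk,\kk]$ we have $H^2(\kk',\U(\kk))=0$ by Whitehead's lemma. The embedding
$\kk'\to B/hB$ therefore lifts, order by order in $h$, to a Lie algebra
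homomorphism $\phi:\kk'\to B$. Together with \eqref{phiz} this defines a
homomorphism $\phi:\U(\kk)[[h]]\to B$ preserving the counit. It is identical
modulo $h$ and so it is an isomorphism.

Composing $\phi^{-1}$ with the Harish-Chandra isomorphism for $\kk$ we get an
isomorphism ${\rm hc}:\Z(B)\to I[[h]]$ such that $z$ acts in $L_q(\la)$ by
\[
\omega_\la(z)={\rm hc}(z)(\la+\rho_\kk).
\]
The same formula defines $\omega_\nu:\Z(B)\to\Oc$ for every $\nu\in\tg\ot\Oc$.

\begin{thm}\label{thm:hc}
For all $f\in\Ac$ and $\la\in\tg$ the element $C(f)$ acts in $L_q(\la)$ by
$f(gq^{2\ell})$, where $\ell=\la+\rho_\kk+\ze$. In particular, the eigenvalues of
Kolb's basis elements are
\[
C(\chi_\eta)\mapsto\tr_{V(\eta)}\big(g\,q^{2\ell}\big).
\]
\end{thm}

\begin{proof}
Call $\nu\in\tg\ot\Oc$ {\em dominant} if it is the sum of a dominant integral
weight of $\kk'$ and an element of $\z\ot\Oc$. For such $\nu$ apply
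Lemma~\ref{lem:point} to $\omega_\nu$. By \eqref{red}, the reduction of the
resulting point is $W_\kk$-conjugate to that of $\nu+\rho_\kk+\ze$, which is
regular. Hence the point has a unique representative of the form
\[
x_\nu=\nu+\rho_\kk+\ze+\xi_\nu,\qquad\xi_\nu\in\tg\ot\m.
\]
Relation \eqref{phiz} gives $(y,x_\nu)=(y,\nu+\ze)$ for $y\in\z$, so that
$\xi_\nu\in(\tg\cap\kk')\ot\m$. We will show that $\xi_\la=0$ on a Zariski dense
subset of $\tg$.

Fix a module $V$ and a weight $\la\in\tg$ such that $\la$ and all $\la+\mu$ are
dominant, where $\mu$ runs over the weights of $V$. We first verify that
\begin{equation}\label{shift}
\xi_{\la+\mu}=\xi_\la\qquad\text{for all these }\mu.
\end{equation}
The algebra $\Ac\ot\FF$ acts via $\De\circ C$ in the finite-dimensional space
$Y=(L_q(\la)\ot V)\ot_{\CC[[h]]}\FF$. Let $J$ be the kernel of this action.
Evaluating \eqref{diff} in $L_q(\la)$ we find that
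\[
\sum_\mu\dim V_\mu\,D(x_\la+\mu)\,f\big(gq^{2(x_\la+\mu)}\big)=0
\qquad\text{for all }f\in J.
\]
The reductions of the points $x_\la+\mu$ are distinct and strictly dominant. Hence
$D(x_\la+\mu)\ne0$, and by \eqref{sep} the evaluations in this sum are distinct
homomorphisms. Since $J$ is an ideal, each of them vanishes on $J$.

Now regard $Y$ as a $\kk$-module via $\phi$. It has a composition series over
$\FF$ which is defined over a finite extension of $\CC((h))$, and the terms of
this series are $B$-stable by continuity. The highest weights $\nu$ of the
composition factors lie in $\tg\ot\Oc$, because $B$ preserves a lattice in $Y$.
They are dominant, and $\Z(B)$ acts in the corresponding factors by $\omega_\nu$.
Every homomorphism $\Ac\ot\FF\to\FF$ vanishing on $J$ is therefore one of the
$\omega_\nu\circ C$. By \eqref{sep}, for each $\mu$ there is a dominant $\nu$ with
$x_\la+\mu\in W_\kk\,x_\nu$. Both points have strictly dominant reductions, so
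they are equal:
\[
\nu-\la-\mu=\xi_\la-\xi_\nu.
\]
The right hand side lies in $(\tg\cap\kk')\ot\m$, while the component of the left
hand side along $\kk'$ does not depend on $h$. Both sides must vanish, which
proves \eqref{shift}.

Take $V$ whose weights include a basis $\mu_1,\dots,\mu_k$ of $\tg$ consisting of
dominant weights, and choose $\la_0$ satisfying the above condition on $\la$. All
elements of the Zariski dense set $\Lambda=\la_0+\sum_i\ZZ_{\geqslant0}\,\mu_i$
satisfy it too. By \eqref{shift}, $\xi_\la$ takes a constant value $\xi$ on
$\Lambda$. Thus, for every $u\in I$,
\[
{\rm hc}\big(\Gamma(u)\big)(x)=u(x+\ze+\xi)
\]
for all $x\in\Lambda+\rho_\kk$. The coefficient of each power of $h$ on either
side is a polynomial in $x$, and so the relation holds identically. Its left hand
side is $W_\kk$-invariant. Taking $u(x)=(x,x)$ we conclude that $\xi$ is fixed by
$W_\kk$. Since $\xi\in(\tg\cap\kk')\ot\m$, this forces $\xi=0$.

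We have shown that $\omega_\la(C(f))=f(gq^{2\ell})$ for $\la\in\Lambda$. The same
density argument extends this to all $\la\in\tg$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:eigen}.}
For $m\geqslant1$, Theorems~\ref{thm:cable} and \ref{thm:hc} show that
$\tr_q\Kc_V^m$ acts in $L_q(\la)$ by $F_{V,m}(gq^{2\ell})$. By \eqref{Fm} this is
the right hand side of \eqref{main}.

To treat the remaining exponents, suppose first that $L(\la)$ is
finite-dimensional. As functions of $m\in\ZZ$, both sides of \eqref{main} satisfy
linear recurrence relations over $\FF$ with nonzero characteristic roots. For the
left hand side this follows from the Cayley--Hamilton theorem for the invertible
operator $\Kc_V$ in $L_q(\la)\ot V$, while the right hand side is a linear
combination of geometric progressions. Their difference satisfies such a relation
as well and vanishes for $m\geqslant1$. Hence it vanishes for all $m$.

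Finally, the numerator in \eqref{main} is skew-invariant in $\ell$, and $D$ is the
product of $\pi$, a power of $h$ and a unit of $\CC[\tg][[h]]$. The right hand
side is therefore a series in $h$ whose coefficients are polynomials in $\la$. The
same holds for the eigenvalue, and so \eqref{main} is valid for all $\la\in\tg$.
\qed

\medskip

By \eqref{sep} and Theorem~\ref{thm:hc}, the invariants with $m=1$ already
separate the modules $L_q(\la)$ of finite rank. The case $\la=0$ of the same
theorem gives
\begin{equation}\label{zeta}
\tr_q\big(K_V\,v_V^{-1}\big)=\tr_V\big(g\,q^{2(\rho_\kk+\ze)}\big)
\qquad\text{for all }V.
\end{equation}
Again by \eqref{sep}, these relations determine $\ze$ from the numerical matrices
$K_V$.

The next corollary identifies the ratios of the values of $D$ as relative quantum
dimensions. Weights of Markov traces of a similar form were found for the Hecke
algebras of type $B$ in \cite{o:wm} and for the $q$-Brauer algebras in
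\cite{w:qb}.

\begin{cor}\label{cor:dim}
Let $L(\la)$ be finite-dimensional and let $N_\nu$ be the multiplicity of $L(\nu)$
in $L(\la)\ot V$. The projection to the $L(\nu)$-isotypic component lifts to a
unique $B$-linear idempotent $e_\nu$ in $L_q(\la)\ot V$, and its partial quantum
trace over $V$ is the scalar
\[
N_\nu\,\frac{D(\nu+\rho_\kk+\ze)}{D(\la+\rho_\kk+\ze)}.
\]
\end{cor}

\begin{proof}
By \eqref{diff}, Theorem~\ref{thm:hc} and \eqref{klimyk}, for $z=C(f)$ we have in
$L_q(\la)$
\begin{equation}\label{weights}
(1\ot\tr_q)\,\De(z)\mapsto\sum_{\nu'}N_{\nu'}\,
\frac{D(\nu'+\rho_\kk+\ze)}{D(\la+\rho_\kk+\ze)}\ \omega_{\nu'}(z).
\end{equation}
Hence \eqref{weights} holds for the elements $z_j$. By \eqref{red} they span a
dense submodule of $\Z(B)$, and so it holds for all $z\in\Z(B)$. Choose
$z\in\phi(\Z(\U(\kk)))$ with $\omega_{\nu'}(z)=\delta_{\nu\nu'}$ whenever
$N_{\nu'}\ne0$. Then $\De(z)$ acts as the isotypic projection modulo $h$.
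Iteration of the map $z\mapsto3z^2-2z^3$ preserves the values $\omega_{\nu'}(z)$,
while the operators $\De(z)$ converge to an idempotent $e_\nu$. Its trace is found
from \eqref{weights}. Any other $B$-linear idempotent lift commutes with $e_\nu$
and is congruent to it modulo $h$, and so equals $e_\nu$.
\end{proof}

As an illustration, we write \eqref{main} explicitly for $\g=\sll_N$ with
$N\geqslant3$ and $\kk=\so_N$ or $\spa_N$. Here $\si\ne1$. The $\kk$-module
$\kk^\perp$ is irreducible and $0\ne[\kk^\perp,\kk^\perp]\subset\kk$, so that
$\Ad g=\theta$ by Schur's lemma. Thus $g^2$ is a $\si$-fixed central element of
$G$, and it acts in the module $V=\CC^N\oplus(\CC^N)^*$ by a sign. The matrix
$\Kc_V$ interchanges the two summands. Let $\Lc\in B\ot\End\CC^N$ be the block of
$g^{-2}\Kc_V^2$ corresponding to the first of them. Put $n=\lfloor N/2\rfloor$ and
\begin{alignat*}{3}
\ell_i&=\la_i+n-i,\qquad&w(x)&=q^x+q^{-x}\qquad&&\text{for }\so_{2n},\\
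\ell_i&=\la_i+n-i+\tfrac12,\qquad&w(x)&=[2x]_q\qquad&&\text{for }\so_{2n+1},\\
\ell_i&=\la_i+n-i+1,\qquad&w(x)&=[x]_q\qquad&&\text{for }\spa_{2n}.
\end{alignat*}

\begin{cor}\label{cor:osp}
For $m\geqslant1$ the element $\tr_q\Lc^m$ acts in $L_q(\la)$ by
\[
N-2n+\sum_{k=1}^n\sum_{e=\pm1}q^{m(2e\ell_k+1)}\,\frac{w(\ell_k+e)}{w(\ell_k)}
\prod_{j\ne k}\frac{[\ell_k-\ell_j+e]_q\,[\ell_k+\ell_j+e]_q}
{[\ell_k-\ell_j]_q\,[\ell_k+\ell_j]_q}.
\]
\end{cor}

\begin{proof}
Let $\tau$ act by $1$ and $-1$ in the two summands of $V$. By \eqref{partial},
$\tr_q\tau\Kc_V^{2m}$ is the quantum trace of $\tau_1\beta\Mc^{(2m)}$. The
operator $\tau_1\beta$ commutes with $U$ and anticommutes with $\si$. It therefore
commutes with the pivotal element and anticommutes with $\Mc^{(2m)}$, so that the
trace is zero. Hence $\tr_q\Lc^m=\frac12\tr_q\,g^{-2m}\Kc_V^{2m}$.

The $\tg$-weights of each summand of $V$ are $\pm\epsilon_1,\dots,\pm\epsilon_n$,
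together with $0$ if $N$ is odd, and $(\epsilon_i,\epsilon_j)=\delta_{ij}/2$. In
\eqref{D} the weights $\epsilon_i\pm\epsilon_j$ with $i<j$, and also $\epsilon_i$
if $N$ is odd, occur once with $a=1$ and once with $a=-1$. The weight
$2\epsilon_i$ occurs with $a=-1$ for $\so_N$ and with $a=1$ for $\spa_N$. Thus
$D(\ell)$ is proportional to
$\prod_iw(\ell_i)\prod_{i<j}[\ell_i-\ell_j]_q[\ell_i+\ell_j]_q$, and the claim
follows from \eqref{main}.
\end{proof}

\begin{remark}\label{rem:jlm}
For $\theta=1$ we have $g=1$, $\ze=0$ and $\Kc=R_{21}R\,(1\ot v)$, while $D$ is
the Weyl denominator. Take $\g=\sll_n$ and $V=(\CC^n)^*$, and put
$\ell_i=\la_i+n-i$ and $b=(2\ell_1+\dots+2\ell_n+n-1)/n$. Then \eqref{main}
becomes
\[
\tr_q\Kc_V^{-m}\mapsto q^{-bm}\sum_{k=1}^nq^{2\ell_km}
\prod_{j\ne k}\frac{[\ell_j-\ell_k+1]_q}{[\ell_j-\ell_k]_q}.
\]
Under the usual identification of $L^+$ and $L^-$ with images of $R_{21}$ and
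$R^{-1}$ for $\gl_n$, the matrix $M$ acts in $L_q(\la)\ot V$ as $q^b\Kc_V^{-1}$.
We thus recover \eqref{jlm}.
\end{remark}

\begin{remark}
Let $\kk$ be semisimple. A finite-dimensional module over the rational form of $B$
which is regular at $q=1$ and specializes to $L(\la)$ becomes isomorphic to
$L_q(\la)$ after completion, by Whitehead's lemma. For such a module \eqref{main}
is an identity of rational functions in a root of $q$. Modules without a classical
limit, such as the nonclassical series for $\kk=\so_N$, are not covered by
Theorem~\ref{thm:eigen}.
\end{remark}

\end{document}
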